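\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\date{}
\begin{document}

\begin{center}{\LARGE Existence of the Mixed Vector Condensate\\[2mm] with an Arbitrarily High Cutoff}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A mixed condensate of a vector doublet and a vector singlet has been proposed as the origin of electroweak symmetry breaking. So far the condensate was an assumption, and the model ended at 2--3 TeV. Here the vector sector is treated nonperturbatively on a four dimensional lattice. The original quartic potential is shown to produce no mixed condensate when its doublet--singlet coupling is nonnegative. For the same fields with a modified potential the condensate is proved to exist, although the only classical solution is the symmetric one. The custodial symmetry is unbroken and the vector fields stay massive. The potential and the regulator can be chosen so that the symmetry breaking scale is an arbitrarily small fraction of the cutoff. In this regime the vector fluctuations generate a composite doublet with the action of the standard Higgs sector, up to a uniformly small remainder. Gauge boson and fermion masses follow at lowest order in their couplings.
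\end{abstract}

\section{Introduction}

The discovery of a scalar at 125 GeV \cite{higgs} completed the particle content of the Standard Model. It did not decide whether the order parameter of electroweak symmetry breaking is elementary. A dynamical alternative must now contain a light scalar and remain valid well above the weak scale.

Most such alternatives use fermion constituents, as in top condensation \cite{bhl}. With many fermion species, generalized four-fermion models are equivalent to the standard Higgs sector \cite{equiv}. Fermion condensation has been proved in strongly coupled lattice models \cite{ss}. Ordering of a boson bilinear without ordering of its constituents is known as vestigial order, and is usually studied in a large $N$ approximation \cite{vest}.

Vector constituents were proposed by Cynolter, Lendvai and P\'ocsik, first with a doublet $B_\mu$ alone \cite{vcm1}, then with an additional singlet $C_\mu$ \cite{vcm2}. In the second model the symmetry is broken by a mixed condensate $\langle\overline B_\mu C_\nu\rangle$, which also gives the fermion masses. The condensate is postulated, the spectrum has no scalar, and tree level unitarity limits the cutoff to 2--3 TeV. Later work considered a Higgs boson made of gauge bosons \cite{himpsel}, and a vector doublet as dark matter beside an elementary Higgs field \cite{vdm}. We know of no derivation of the mixed condensate.

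In this paper we derive it for exactly one doublet and one singlet, and we show that the cutoff need not be tied to the weak scale. The potential of \cite{vcm2} has to be changed for this. Sections 3--6 contain proofs for the regularized vector sector with the gauge couplings switched off. Gauge fields and fermions are added in Section 7, at lowest order only.

\section{The model}

We write the $Y=1$ complex doublet as four real vector fields, $B_\mu\in\mathbb R^4$. The Euclidean Lagrangian is
\begin{equation}
L=\tfrac14|\partial_\mu B_\nu-\partial_\nu B_\mu|^2+\tfrac14(\partial_\mu C_\nu-\partial_\nu C_\mu)^2+V .
\end{equation}
All potentials below have the symmetry $O(4)$, which contains the electroweak transformations. With $B^2=B_\mu\cdot B_\mu$ and $C^2=C_\mu C_\mu$, the potential of \cite{vcm2} is, after rescaling the fields,
\begin{equation}
V_0=\lambda_1(B^2)^2+\lambda_2(C^2)^2+\lambda_3B^2C^2,\qquad \lambda_{1,2}>0,\quad \lambda_3^2<4\lambda_1\lambda_2 .\label{V0}
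\end{equation}
We replace it by a potential depending on the scalar doublet $H=B_\mu C_\mu$,
\begin{equation}
V=\tfrac12m^2(B^2+C^2)+W(H),\qquad e^{-W(H)}=\int d\rho(\sigma)\,e^{m^2\sigma\cdot H}.\label{V}
\end{equation}
Here $\rho$ is an $O(4)$ invariant probability measure on a ball $|\sigma|\le\epsilon<1$. The expansion of $W$ starts with the attractive quartic term $-\frac18m^4|H|^2\int|\sigma|^2d\rho$. Mixtures of Gaussian weights were used for gradient fields in \cite{bk}.

Put $\Phi=(B,C)$. Since $|\partial W/\partial H|\le m^2\epsilon$, we have $\Phi\cdot\partial V/\partial\Phi\ge m^2(1-\epsilon)(B^2+C^2)$. Hence $\Phi=0$ is the only stationary point of the Euclidean action, and any symmetry breaking is a quantum effect.

The cutoff $\Lambda$ is the inverse range of the interaction, and we set $\Lambda=1$. Space is divided into unit cubes, called cells, centred at $x\in\mathbb Z^4$. The fields $\Phi_\ell$ live on the links $\ell$ of the finer lattice $(\mathbb Z/b)^4$, with $b$ even. Each link is shared equally by the closed cells containing its midpoint. This defines weights $w_{x\ell}$ with $\sum_xw_{x\ell}=1$ and $\sum_\ell w_{x\ell}=4b^4$. We set $H_x=b^{-4}\sum_\ell w_{x\ell}B_\ell C_\ell$, and define $B_x^2$, $C_x^2$ in the same way. On a torus of $N$ cells the action is
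\begin{equation}
S=\tfrac12b^{-4}(\Phi,K\Phi)+\sum_xV(B_x^2,C_x^2,H_x),\qquad (\Phi,K\Phi)=b^2\sum_{\rm plaquettes}|{\rm curl}\,\Phi|^2,
\end{equation}
where curl is the oriented sum around a plaquette.

For the potential (\ref{V}) we keep one variable $\sigma_x$ in each cell and rescale, $\Psi=(X,Y)=mb^{-2}(B,C)$. The weight of a configuration becomes
\begin{equation}
e^{-\frac12(\Psi,(\Gamma^{-1}-\Sigma)\Psi)}\,d\Psi\prod_xd\rho(\sigma_x),\quad \Gamma=\frac{m^2}{K+m^2},\quad \tfrac12(\Psi,\Sigma\Psi)=\sum_{x,\ell}w_{x\ell}\,\sigma_x\cdot X_\ell Y_\ell .\label{weight}
\end{equation}
Here $0<\Gamma\le1$ and $\|\Sigma\|\le\epsilon$. The field $\sigma$ has no kinetic term. Its correlations in distinct cells are those of the composite operator $-m^{-2}\partial W/\partial H$.

A \emph{vacuum} is an infinite volume Gibbs state which is invariant under cell translations and the hypercubic group, and is reflection positive in the coordinate planes. We call it \emph{broken} if, for a unit vector $\hat e$, it is invariant under the custodial $O(3)$ fixing $\hat e$, and
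\begin{equation}
\langle B_\mu\rangle=\langle C_\mu\rangle=0,\qquad\langle H_x\rangle=4d\,\hat e,\quad d>0 .
\end{equation}
By hypercubic symmetry this is the condensate $\langle B_\mu C_\nu\rangle=\delta_{\mu\nu}\,d\,\hat e$ assumed in \cite{vcm2}. We prove three statements.

\medskip
\noindent\textbf{(A)} \emph{Take the potential (\ref{V0}) with $\lambda_3\ge0$, and any $b$. For every $h>0$ the probability that $|N^{-1}\sum_xH_x|>h$ is exponentially small in $N$. An infinitesimal source induces no mixed condensate.}

\medskip
\noindent\textbf{(B)} \emph{Take $b=2$, $0<m\le1$ and $\rho$ uniform on the sphere $|\sigma|=\epsilon$, that is}
\begin{equation}
W(H)=-\log\frac{2I_1(\epsilon m^2|H|)}{\epsilon m^2|H|}.\label{bessel}
\end{equation}
\emph{There is an $\epsilon_0<1$, independent of $m$, such that a broken vacuum exists for $\epsilon_0<\epsilon<1$. In it $d$ lies between two constant multiples of $1/(m^2(1-\epsilon))$.}

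\medskip
\noindent\textbf{(C)} \emph{Let $m>0$ and $v>0$ be arbitrary. There is a sequence of pairs $(b,\rho)$, with $\epsilon\to0$, each of which has a broken vacuum. Along it a constant multiple $\phi$ of $\sigma$ satisfies $\langle\phi\rangle\to v\hat e$, and $\phi-v\hat e$ converges in law to the canonically normalized free massless field on $\mathbb Z^4$.}

\medskip
\noindent In (C) $v$ is measured in units of $\Lambda$, so $\Lambda/v$ is as large as we wish. Below, $\lesssim$ denotes an inequality up to a numerical constant.

\section{The quartic potential}

In this section we prove (A) by the concentration argument for uniformly convex actions \cite{bl}. With $\theta=\lambda_3/(2\sqrt{\lambda_1\lambda_2})\in[0,1)$,
\[
V_0=\theta\big(\sqrt{\lambda_1}B^2+\sqrt{\lambda_2}C^2\big)^2+(1-\theta)\big(\lambda_1(B^2)^2+\lambda_2(C^2)^2\big).
\]
For any nonnegative quadratic form $q$ the parallelogram law gives
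\[
q(\Phi)^2+q(\Phi')^2\ge2q\big(\tfrac{\Phi+\Phi'}2\big)^2+2q\big(\tfrac{\Phi-\Phi'}2\big)^2 .
\]
Let $\|\Phi\|^2=N^{-1}\sum_x(B_x^2+C_x^2)$. Then there is an $\alpha>0$, independent of $N$, such that
\begin{equation}
S(\Phi)+S(\Phi')-2S\big(\tfrac{\Phi+\Phi'}2\big)\ge\alpha N\|\Phi-\Phi'\|^4,\qquad S(\Phi)\ge\alpha N\|\Phi\|^4 .\label{convex}
\end{equation}
There are $20b^4N$ variables and $S(\sqrt2\Phi)\ge2S(\Phi)$, so $\langle e^{S/2}\rangle\le2^{10b^4N}$. Thus ${\rm Prob}(\|\Phi\|>r)\le e^{-N}$ for some $r$ independent of $N$.

Let $\bar H$ be one component of $N^{-1}\sum_xH_x$, and let $A_\pm=\{\pm\bar H\ge h,\ \|\Phi\|\le r\}$. These sets have equal probability. Their distance is at least $h/r$, because $|\bar H(\Phi)-\bar H(\Phi')|\le2r\|\Phi-\Phi'\|$ on them. The Pr\'ekopa--Leindler inequality states that $f_+(\Phi)f_-(\Phi')\le f((\Phi+\Phi')/2)^2$ implies $\int f_+\int f_-\le(\int f)^2$ for nonnegative functions. With $f_\pm=e^{-S}1_{A_\pm}$ and (\ref{convex}) it gives
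\[
{\rm Prob}(A_\pm)\le e^{-\alpha Nh^4/(2r^4)} .
\]
Finally, $N|\bar H|$ is bounded by a multiple of $N+S$, so $1\le\langle e^{jN\bar H}\rangle\le e^{O(|j|)N}$ for a small source $j$. By the Schwarz inequality the event $|\bar H|>h$ remains exponentially improbable if $j$ is small enough. This proves (A).

\section{Unitarity constraints}

In this section we use reflection positivity, the Euclidean form of unitarity, to bound the long wavelength fluctuations of $\sigma$. Write
\[
G(x)=\langle\sigma_0\cdot\sigma_x\rangle=\int e^{ipx}d\omega(p),\qquad E=\langle|\sigma_0-\sigma_{e_1}|^2\rangle .
\]
We show that every model (\ref{weight}) has an $O(4)$ invariant vacuum in which
\begin{equation}
d\omega=M^2\delta^4(p)\,d^4p+s(p)\frac{d^4p}{(2\pi)^4},\qquad s(p)\le\frac{60E}{\max_\mu\sin^2(p_\mu/2)} .\label{IR}
\end{equation}
The usual infrared bound \cite{fss} needs an explicit kinetic term, which $\sigma$ lacks. We use instead spectral representations along the axes and the diagonals, as was done for Ising type models in \cite{adc}; see also \cite{qiu}.

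\subsection*{Positivity}

The planes $x_\mu\in\mathbb Z/2$ and $x_\mu\pm x_\nu\in\mathbb Z$ will be called walls. Reflections in them are symmetries of (\ref{weight}), and no link crosses a wall. Each mass term and each term $\sigma_x\cdot X_\ell Y_\ell$ lies in a closed half space. A plaquette can be cut only along its diagonal. In that case ${\rm curl}\,\Psi=F-\Theta F$, where $F$ lives on one side and $\Theta$ is the reflection, and the Gaussian $e^{-\kappa|F-\Theta F|^2/2}$ is a positive definite kernel.

The measure on a torus is therefore reflection positive whenever the reflection fixes two parallel walls that separate the torus. The ordinary torus $T$ has this property for the coordinate walls. The torus $T'$ with periods $L(e_1\pm e_2),Le_3,Le_4$ has it for the walls $x_1\pm x_2\in\mathbb Z$. We take $L$ even.

We shall use the chessboard estimate \cite{fils}. Suppose such walls divide a torus into $n$ congruent rectangular blocks $A$, and $f_A\ge0$ depends on the closed block $A$. Then
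\[
\Big\langle\prod_Af_A\Big\rangle\le\prod_A\langle f_A^*\rangle^{1/n},
\]
where $f_A^*$ is the product of the reflected copies of $f_A$ in all blocks.

\subsection*{Choice of the vacuum}

The limits on $T$ and $T'$ need not agree, so we select the vacuum by an infinitesimal perturbation. Let $Q$ be a finite pointwise product of the free propagators $Y_a=(a-\Delta)^{-1}$ of the lattice $(\mathbb Z/2)^4$, with rational $a>0$. On a torus we use the torus propagators. Each $Y_a$ is reflection positive for the walls, and so is $Q$ by the Schur product theorem.

Introduce a four component Gaussian field $\psi$ of covariance $Q$, and multiply the weight by $\exp\sum_u\psi_u\cdot j_u$. The nonzero sources are
\[
j_x=\eta\,\sigma_x\quad(x\in\mathbb Z^4),\qquad j_u=t_{\mu\nu}\sum_{x\sim u}\sigma_x\quad\big(u\in\mathbb Z^4+\tfrac12(e_\mu+e_\nu),\ \mu\ne\nu\big).
\]
The sum is over the four cell centres nearest to $u$. No wall lies strictly between $u$ and such an $x$. Positivity is therefore kept for each reflection that preserves the six numbers $t_{\mu\nu}=t_{\nu\mu}$.

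The pressure $P(t)=\lim N^{-1}\log Z$ is convex in $t$. It exists and is the same on all these tori. Indeed, cut a torus into large cubes. Removing one local term of the quadratic form in (\ref{weight}) changes the logarithm of its determinant by a bounded amount, uniformly in $\sigma$, because the form stays above $1-\epsilon$. Integrating out $\psi$ gives a summable interaction of bounded variables. So the cuts cost a vanishing amount per cell as the cubes grow.

Apply the chessboard estimate on $T'$, keeping the $t_{12}$ and $t_{34}$ terms in the measure. Half of the blocks contain the $t_{13},t_{14}$ terms and half contain the $t_{23},t_{24}$ terms. Permuting the axes we obtain
\begin{equation}
P(t)\le\tfrac12P(t^{\mu\to\nu})+\tfrac12P(t^{\nu\to\mu}),\label{fold}
\end{equation}
where $t^{\mu\to\nu}$ is obtained by replacing $t_{\nu\gamma}$ by $t_{\mu\gamma}$ for both $\gamma\ne\mu,\nu$.

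We iterate (\ref{fold}), in the spirit of \cite{cl}, running cyclically through the pairs $23,24,12,13$ and choosing one of the two terms at random. The choices $2\to3$, $2\to4$, $1\to2$, $1\to3$ make all six entries equal, so this eventually happens with probability one. The mean number of copies of each original entry stays equal to one, so each entry is the survivor with probability $1/6$. Hence, with $\mathbf 1=(1,\dots,1)$,
\begin{equation}
P(t)\le\tfrac16\sum_{\mu<\nu}P(t_{\mu\nu}\mathbf 1).\label{six}
\end{equation}

The function $P(\tau\mathbf1)$ is differentiable for almost every $\tau$. At such a point the convex function of $t_{12}$ on the left of (\ref{six}) is touched from above by a differentiable function, so it is differentiable too. The finite volume derivatives on $T$ and on $T'$ then converge to the same number. With $u=(e_1+e_2)/2$ this number is
\begin{equation}
\frac{\partial P}{\partial t_{12}}=\eta\sum_{z\in\mathbb Z^4}Q(z-u)\sum_{x\sim u}G(z-x)+O(|\tau|\,\|Q\|_1).\label{der}
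\end{equation}

Enumerate the kernels $Q$ and use the first $k$ of them together, with independent fields $\psi$ and generic $\tau_1,\dots,\tau_k$. Let $L\to\infty$ and then $k\to\infty$ along subsequences, in such a way that $\eta\sum_i\|Q_i\|_1\to0$ and $\max_i|\tau_i|/\eta\to0$. The perturbation per cell, and its derivative in any $\sigma_x$, vanish uniformly. The limit on $T$ is therefore a vacuum of (\ref{weight}), and it is the one used from now on. Given $\sigma$, the field $\Psi$ is Gaussian in it, with covariance $(\Gamma^{-1}-\Sigma)^{-1}$.

Denote by $G'$ and $\omega'$ the limits on $T'$. By (\ref{der}), for every $Q$,
\begin{equation}
\sum_zQ(z-u)D(z)=0,\qquad D(z)=\sum_{x\sim u}(G-G')(z-x).\label{D}
\end{equation}
The function $D$ is bounded. It is constant on the orbits of $z-u$ under sign changes and the exchanges $1\leftrightarrow2$, $3\leftrightarrow4$.

The $Y_a$ separate these orbits. Indeed, $Y_a(y)=\int_0^\infty e^{-(a+8)r}\prod_\mu I_{|2y_\mu|}(2r)\,dr$ determines the product of Bessel functions. The product determines the unordered indices, because the first positive zero of $J_n$ increases strictly with $n$. The odd indices belong to $\mu=1,2$.

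By the Stone--Weierstrass theorem, the span of the $Q$ is dense among the functions of the orbit that vanish at infinity. The summable function $Y_1D$ annihilates this span by (\ref{D}). Since $Y_1>0$, we get $D=0$. In momentum space this reads $(1+e^{-ip_1})(1+e^{-ip_2})(\omega-\omega')=0$, so
\begin{equation}
\omega=\omega'\quad\text{on}\quad|p_1|,|p_2|<\pi .\label{same}
\end{equation}

\subsection*{The bound}

Smear $\sigma$ over the layer $x_1=n$ with a finitely supported function $f$, and let $\gamma(n)$ be its correlation with the layer $0$. Positivity for integer and half integer walls makes the matrices $\gamma(n+n')$ and $\gamma(n+n'+1)$, $n,n'\ge0$, positive semidefinite. As $\gamma$ is bounded, it is the moment sequence of a positive measure on $[0,1]$. So the $p_1$ marginal of $|\hat f|^2\omega$ is a positive mixture of the kernels
\[
\Pi_r(q)=\frac{1-r^2}{(1-r)^2\cos^2(q/2)+(1+r)^2\sin^2(q/2)},
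\]
with $q=p_1$ and $0\le r\le1$. Here $r=1$ stands for an atom at $q=0$. In particular $\omega$ has no mass on $p_\mu=\pi$.

For $G'$ use the coordinates $x_1\pm x_2$, and extend $G'$ by zero to pairs of opposite parity. This amounts to adding an independent shifted copy of the field, so positivity is kept. Put $p_1=k+q$, $p_2=k-q$. The same argument, with integer walls only, gives mixtures of $\Pi_r(q)$ with $-1\le r\le1$.

On $0<q<\pi$ the function $\sin^2(q/2)\Pi_r$ increases and $\cos^2(q/2)\Pi_r$ decreases. For $r\ge0$, $\Pi_r$ itself decreases. Since $|\hat f|^2$ approximates any nonnegative continuous function, the same monotonicities hold for the measures, in the sense of distributions. By (\ref{same}) and symmetry they hold for $\omega$ along all axes and all diagonals $e_\mu-e_\nu$, inside $(-\pi,\pi)^4$.

Near a point with $p_\mu\ne0$, they bound the derivative of $\omega$ by a multiple of $\omega$ in four independent directions. These are $e_\nu$ if $p_\nu\ne0$ and $e_\mu-e_\nu$ if $p_\nu=0$. Hence $\omega$ has a continuous density $s$ away from the origin.

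Let $s_*=s(\frac\pi4,\frac\pi4,\frac\pi4,\frac\pi4)$. Moving along the axes, and then along three diagonals, we find
\[
s(p)\max_\mu\sin^2\frac{p_\mu}2\le s(\pi^-,0,0,0)\le2s\big(\tfrac\pi2,\tfrac\pi2,0,0\big)\le\frac{2s_*}{\cos^4(\pi/8)}<2.75\,s_* .
\]
Moving along the axes also gives $s(p)\ge s_*\prod_\mu\min\{1,\sin^2(\pi/8)/\sin^2(p_\mu/2)\}$. Therefore
\[
E=\int4\sin^2\frac{p_1}2\,s(p)\frac{d^4p}{(2\pi)^4}\ge3\sin^2\frac\pi8\,\Big(\frac14+\frac1{\sqrt2\,\pi}\Big)^3s_*\ge0.047\,s_* .
\]
This proves (\ref{IR}).

Let $\xi$ be the limit of the averages of $\sigma$ over growing cubes. The ergodic theorem, (\ref{IR}) and $|\sin(p/2)|\ge|p|/\pi$ give
\begin{equation}
\langle|\xi|^2\rangle=M^2\ge\langle|\sigma_0|^2\rangle-120E .\label{LRO}
\end{equation}
If $M>0$, we condition the vacuum on $\xi\ne0$ and $\xi/|\xi|=\hat e$. The variable $\xi$ is unaffected by local changes and by lattice symmetries, and it can be measured in any half space. So the result is again a vacuum, denoted by $\langle\cdot\rangle_{\hat e}$. It is invariant under $O(3)$ and under $\Phi\to-\Phi$. It remains to show that $M>0$ and $d>0$.

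\section{The mixed condensate}

In this section we prove (B). The longitudinal vector modes have no kinetic energy. One of them fluctuates strongly when neighbouring $\sigma_x$ are parallel, and this entropy orders the system.

Put $\sigma_x=\epsilon n_x$, $\delta^2=1-\epsilon\le\frac12$ and $\kappa=4/m^2$. The quadratic form in (\ref{weight}) is
\begin{equation}
\kappa\sum|{\rm curl}\,\Psi|^2+\sum_{x,\ell}w_{x\ell}\big(\epsilon|X_\ell-n_xY_\ell|^2+\delta^2|\Psi_\ell|^2\big).\label{form}
\end{equation}

For a lower bound on $Z$, restrict every $n_x$ to the cap $|n_x-\hat e|\le\delta$, whose measure is of order $\delta^3$. The mass term of a link is then at most $2|X-\hat eY|^2+3\delta^2|\Psi|^2$. This form has four eigenvalues below $7$ and one equal to $3\delta^2$. An eigenvalue $\mu^2$ contributes at most $\mu^2(16\kappa+\mu^2)^3$ per site to the determinant. There are 16 sites per cell, so
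\begin{equation}
Z^{1/N}\gtrsim\kappa^{-120}\,\delta^{-16}\,\delta^3 .\label{low}
\end{equation}

Next let $Z_\zeta$ be the integral restricted to $|n_x-n_{x+e_1}|\ge\zeta$ for all $x$. In (\ref{form}) keep only the plaquettes containing the direction 2, the mass terms of the links along 2, and the mass terms in the layer $x_2=0$. Drop also the last layer of plaquettes, which closes the torus. The layer $x_2=0$ does not affect $\lim Z_\zeta^{1/N}$.

Integrate the links perpendicular to $e_2$ one layer at a time. There are 48 per cell, and each gives $(2\pi/\kappa)^{5/2}$. Of the 16 links per cell along $e_2$, eight belong to two cells $x$ and $x+e_1$, with weights at least $1/8$. We have
\[
|X-nY|^2+|X-n'Y|^2=2\big|X-\tfrac{n+n'}2Y\big|^2+\tfrac12|n-n'|^2Y^2,
\]
so each of these eight gives a factor $\lesssim1/\zeta$. Each of the other eight gives a factor $\lesssim1/\delta$. Thus, for large $N$,
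\begin{equation}
Z_\zeta^{1/N}\lesssim\kappa^{-120}\zeta^{-8}\delta^{-8}.\label{up}
\end{equation}

The perturbation of Section 4 changes (\ref{low}) and (\ref{up}) by factors tending to one. The chessboard estimate on $T$, with the block $[0,1]\times[-\frac12,\frac12]^3$, gives
\[
{\rm Prob}(|n_0-n_{e_1}|\ge\zeta)\lesssim\delta^5\zeta^{-8}.
\]
The mass $m$ has cancelled. With $\zeta=\sqrt\delta$ we get $E\lesssim\delta$. Since $|\xi|\le\epsilon$, (\ref{LRO}) shows for small $\delta$ that $M>0$ and
\begin{equation}
\langle1-n_x\cdot\hat e\rangle_{\hat e}\le1-M^2/\epsilon^2\lesssim\delta .\label{align}
\end{equation}

At fixed $n$, (\ref{form}) gives $\langle Y_\ell^2\rangle\le\delta^{-2}$ and $\langle|X_\ell-n_xY_\ell|^2\rangle\lesssim1$ for every link of the cell $x$. The eight links meeting at its centre belong to no other cell. Put $\Psi=(n_x,1)$ on them, oriented outwards, and $\Psi=0$ elsewhere. This is a gradient, so (\ref{form}) equals $16\delta^2$. By the Schwarz inequality $\langle Y_\ell^2\rangle\ge1/(16\delta^2)$ on these links.

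Now write $X\cdot\hat e\,Y=Y^2-(1-n_x\cdot\hat e)Y^2+(X-n_xY)\cdot\hat e\,Y$ and use (\ref{align}). We obtain
\[
4m^2d=\sum_\ell w_{x\ell}\langle Y_\ell^2\rangle_{\hat e}+O(\delta^{-1}).
\]
The sum lies between $\frac12\delta^{-2}$ and $64\delta^{-2}$. This proves (B).

\section{The scale of the model}

In this section we prove (C). We first find the action of the composite doublet, and then its vacuum. The number $b^4$ of sites in a cell plays the role of the number of species in \cite{equiv}.

Let $Z[\sigma]$ be the integral of (\ref{weight}) over $\Psi$, and let $\epsilon\le\frac12$. In the expansion of $(\Gamma^{-1}-\Sigma)^{-1}$ only odd powers of $\Sigma$ connect $X$ with $Y$. Therefore
\begin{equation}
\langle X_\ell Y_\ell\rangle_\sigma=\sum_{y,\ell'}\Gamma_{\ell\ell'}^2w_{y\ell'}\sigma_y+O(\epsilon^3),\label{XY}
\end{equation}
where $\Gamma_{\ell\ell'}^2$ is the square of the matrix element. Summing over a cell,
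\begin{equation}
\frac{\partial\log Z[\sigma]}{\partial\sigma_x}=\sum_yJ(x-y)\sigma_y+O(b^4\epsilon^3),\qquad J(x-y)=\sum_{\ell,\ell'}w_{x\ell}w_{y\ell'}\Gamma^2_{\ell\ell'}\ge0 .\label{grad}
\end{equation}
We evaluate $J$ in infinite volume, since the torus corrections vanish as $L\to\infty$.

In units of the fine lattice, with $\hat k_\mu=e^{ik_\mu}-1$,
\[
\hat\Gamma(k)=\frac{(m/b)^2+\hat k\hat k^\dagger}{(m/b)^2+|\hat k|^2}.
\]
The longitudinal eigenvalue is one. So $\Gamma_{\ell\ell}$ and $\chi=\sum_{\ell'}\Gamma_{\ell\ell'}^2$ both lie in $[\frac14,1]$. Moreover $|\nabla\hat\Gamma|\lesssim1/|k|$, which is square integrable in four dimensions. If $r$ is the distance between the midpoints of $\ell$ and $\ell'$, it follows that $\sum_{\ell'}(1+r)^2\Gamma^2_{\ell\ell'}\lesssim1$, uniformly in $m$ and $b$.

Two links can belong to different cells only if the first is within $r$ of a face. They can belong to cells that are neither equal nor nearest neighbours only if it is within $r$ of two faces. A cell contains $\lesssim b^3(1+r)$ links of the first kind and $\lesssim b^2(1+r)^2$ of the second. On the other hand, each of the order $b^3$ links inside a face contributes at least $1/64$ to $J_1=J(e_1)$. Hence
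\begin{equation}
b^3\lesssim J_1\lesssim b^3,\qquad\sum_{|x|>1}J(x)\lesssim b^2 .\label{J}
\end{equation}

Let $\hat p^2=4\sum_\mu\sin^2(p_\mu/2)$ and $D_0=\int\hat p^{-2}d^4p/(2\pi)^4$. Put
\[
\phi=\sqrt{J_1}\,\sigma,\qquad R=b^{1/4},\qquad U(\phi)=(|\phi|^2-v^2-6D_0)^2 .
\]
For $\lambda>0$ we choose
\begin{equation}
d\rho\propto\exp\Big[-\Big(\frac{J(0)}{2J_1}+4\Big)|\phi|^2-\lambda U(\phi)\Big]\,d^4\phi,\qquad|\phi|\le R .\label{rho}
\end{equation}
Then $\epsilon=O(b^{-5/4})$. By (\ref{grad}) and (\ref{J}) the exact action of $\phi$ is
\begin{equation}
S_{\rm eff}=\frac12\sum_{x,\mu}|\phi_{x+e_\mu}-\phi_x|^2+\lambda\sum_xU(\phi_x)+\mathcal R,\qquad\Big|\frac{\partial\mathcal R}{\partial\phi_x}\Big|\lesssim\frac Rb+\frac{R^3}{b^2}\lesssim b^{-3/4}.\label{eff}
\end{equation}
We normalize $\mathcal R(0)=0$, so $|\mathcal R|\lesssim Nb^{-1/2}$ for every configuration. Thus (\ref{eff}) is the lattice Higgs action, with a kinetic term produced entirely by the vector fields.

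A small remainder could still destroy long range order, and (\ref{IR}) is needed to exclude this. We first determine the vacuum at finite distances. Let $\varphi$ be the free massless field with four components. For a constant vector $\xi$, Wick's theorem gives
\begin{equation}
\langle U(\xi+\varphi_0)\rangle=(|\xi|^2-v^2)^2+u_*,\qquad u_*=4D_0v^2+12D_0^2 .\label{wick}
\end{equation}
Let $f_b(\lambda)$ be the free energy per cell of (\ref{eff}), and $f_0=2\int\log(\hat p^2/2\pi)\,d^4p/(2\pi)^4$ that of $\varphi$. At fixed $\lambda$ and $b\to\infty$ we claim
\begin{equation}
f_0-o(1)\le f_b(\lambda)\le f_0+\lambda u_*+o(1).\label{f}
\end{equation}

For the lower bound, remove the restriction $|\phi|\le R$, use $\lambda U\ge a|\phi|^2-O(a)$, and let $a\to0$.

Without the restriction, the upper bound is Jensen's inequality for a Gaussian trial measure with mean $v\hat e$ and mass tending to zero. To restore the restriction, map each radius $R-1+y$, $y>0$, to $R-e^{-y}$. This is a contraction into the ball, and for large $R$ it increases neither the kinetic term nor $U$. Its Jacobian is at least $e^{-4y}\ge e^{-o(1)U}$. It therefore only shifts $\lambda$ by $o(1)$, and (\ref{f}) follows.

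For $0<\lambda'<\lambda$, Jensen's inequality gives $(\lambda-\lambda')\langle U\rangle\le f_b(\lambda)-f_b(\lambda')$ in the vacuum of Section 4. Letting $b\to\infty$ and then $\lambda'\to0$, we find $\limsup_b\langle U\rangle\le u_*$. We can thus choose a sequence with $\lambda\to0$ and $b\to\infty$ along which $\langle U\rangle\le u_*+o(1)$.

The fourth moments of $\phi$ are bounded along this sequence, so a subsequence of the vacua converges. By (\ref{eff}) the limit is a Gibbs state of the free massless action. In dimension at least three, every such state is the law of $\varphi$ plus an independent random harmonic function \cite{georgii}. Here that function is stationary and square integrable, so it is a constant $\xi$. Fatou's lemma gives $\langle U\rangle\le u_*$ in the limit. By (\ref{wick}) this forces $|\xi|=v$.

Now apply (\ref{IR}) to $\phi$, for which $E$ is bounded along the sequence. It shows that the average of $\phi$ over a large cube approximates its infinite volume average in mean square, \emph{uniformly along the sequence}. Hence $\phi$ and its infinite volume average converge jointly in law to $(\xi+\varphi,\xi)$.

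In particular $M>0$ for all but finitely many members of the sequence. In their vacua $\langle\cdot\rangle_{\hat e}$ the field converges in law to $v\hat e+\varphi$, and $\langle\phi\rangle_{\hat e}\to v\hat e$. Finally we use (\ref{XY}). Its error is $O(b^{-15/4})$, while $\langle\sigma\rangle_{\hat e}$ is of order $vb^{-3/2}$. So
\begin{equation}
d=\frac{\chi\,b^4\,v}{m^2\sqrt{J_1}}\,\big(1+o(1)\big)>0 .
\end{equation}
Discarding finitely many members of the sequence proves (C).

\section{Boson and fermion masses}

In the vacua of (B) and (C) the vector propagator is an average of $(\Gamma^{-1}-\Sigma)^{-1}$ over $\sigma$. As an operator it therefore obeys the exact bounds
\begin{equation}
\frac1{K+m^2(1+\epsilon)}\le b^{-4}\langle\Phi\Phi^T\rangle\le\frac1{K+m^2(1-\epsilon)} .
\end{equation}
For every $\sigma$ the operator $\Gamma^{-1}-\Sigma$ has finite range, and its spectrum lies in a fixed compact subset of $(0,\infty)$. Its Neumann series about a large multiple of the identity shows that the propagator decays exponentially. The vector fields thus stay massive, and only their bilinear orders.

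In a constant background $\sigma$ the charged pair and one neutral field form a custodial triplet of mass $m$. The other neutral component of $B_\mu$ mixes with $C_\mu$ at $45^\circ$, giving the squared masses $m^2(1\pm|\sigma|)$. Unlike in \cite{vcm2}, $m$ is an input.

The rest of this section holds at lowest order in the couplings, and is not part of (A)--(C). We gauge $SU(2)_L\times U(1)_Y$, transporting the doublet to the cell centre in the definition of $H_x$. The vector determinant is gauge invariant, so the derivative in (\ref{eff}) becomes covariant. In the regime (C) this gives
\begin{equation}
m_{\rm photon}=0,\qquad m_W=\frac{gv}2,\qquad m_Z=\frac{m_W}{\cos\theta_W},\qquad m_h^2=8\lambda v^2 ,
\end{equation}
and $v$ is identified with 246 GeV. The ratio $m_W/m_Z$ is protected by the unbroken $O(3)$ \cite{custodial}. The assumption of \cite{vcm2} that $\langle B_\mu^{(+)\dagger}B_\nu^{(+)}\rangle$ vanishes is not needed. The operators $g_f\overline\psi_L\psi_RB_\nu C^\nu$ of \cite{vcm2} give fermion masses proportional to $g_fd$, and $d$ is now known to be nonzero.

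The radial mode $h$ of $\phi$ is a composite Higgs boson, and $m_h=125$ GeV corresponds to $\lambda\simeq0.032$. Equation (\ref{eff}) holds for this value, as for any other. Our proof of condensation at a prescribed $v/\Lambda$, however, requires $\lambda$ to be sufficiently small.

A charged massive vector has its own cutoff, of order $m/g$ \cite{pr}. A high $\Lambda$ therefore calls for heavy vectors. Statement (C) allows this, because $m$ and $v$ are independent.

\section{Conclusion}

One vector doublet and one vector singlet can break the electroweak symmetry through a mixed condensate. The original quartic potential with $\lambda_3\ge0$ does not do so. The explicit potential (\ref{bessel}) does, for vector masses arbitrarily far below the cutoff. With the potential defined by (\ref{rho}) the cutoff can be any multiple of $v$, compared with about ten in \cite{vcm2}, and the low energy action is that of the standard Higgs doublet.

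The potentials used are not polynomial. A small $v/\Lambda$ requires a tuned coupling and a finely divided cell, so the hierarchy problem is not solved. The quartic potential with $\lambda_3<0$ remains open, as does a nonperturbative treatment with dynamical gauge fields and fermions.

\begin{thebibliography}{99}
\bibitem{higgs} ATLAS Collaboration, Phys. Lett. B716, 1 (2012); CMS Collaboration, Phys. Lett. B716, 30 (2012).
\bibitem{bhl} W.A. Bardeen, C.T. Hill and M. Lindner, Phys. Rev. D41, 1647 (1990).
\bibitem{equiv} A. Hasenfratz, P. Hasenfratz, K. Jansen, J. Kuti and Y. Shen, Nucl. Phys. B365, 79 (1991); J. Zinn-Justin, Nucl. Phys. B367, 105 (1991).
\bibitem{ss} M. Salmhofer and E. Seiler, Commun. Math. Phys. 139, 395 (1991).
\bibitem{vest} R.M. Fernandes, P.P. Orth and J. Schmalian, Annu. Rev. Condens. Matter Phys. 10, 133 (2019); G. Palle and R.M. Fernandes, arXiv:2605.11281.
\bibitem{vcm1} G. Cynolter, E. Lendvai and G. P\'ocsik, hep-ph/9401212; hep-ph/9501272; hep-ph/9603296.
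\bibitem{vcm2} G. Cynolter, E. Lendvai and G. P\'ocsik, hep-ph/0402117; \emph{Dynamical Symmetry Breaking with Vector Bosons}, hep-ph/0412285.
\bibitem{himpsel} F.J. Himpsel, arXiv:1502.06438.
\bibitem{vdm} B. D\'iaz S\'aez, F. Rojas-Abatte and A.R. Zerwekh, arXiv:1810.06375.
\bibitem{bk} M. Biskup and R. Koteck\'y, Probab. Theory Relat. Fields 139, 1 (2007).
\bibitem{bl} S.G. Bobkov and M. Ledoux, Geom. Funct. Anal. 10, 1028 (2000).
\bibitem{fss} J. Fr\"ohlich, B. Simon and T. Spencer, Commun. Math. Phys. 50, 79 (1976).
\bibitem{adc} M. Aizenman and H. Duminil-Copin, Ann. Math. 194, 163 (2021).
\bibitem{qiu} Z. Qiu, arXiv:2611.35889.
\bibitem{fils} J. Fr\"ohlich, R. Israel, E.H. Lieb and B. Simon, Commun. Math. Phys. 62, 1 (1978); M. Biskup, math-ph/0610025.
\bibitem{cl} D. Conlon and J. Lee, Adv. Math. 315, 130 (2017).
\bibitem{georgii} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed. (de Gruyter, 2011), Chapter 13.
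\bibitem{custodial} P. Sikivie, L. Susskind, M. Voloshin and V. Zakharov, Nucl. Phys. B173, 189 (1980).
\bibitem{pr} M. Porrati and R. Rahman, Nucl. Phys. B814, 370 (2009).
\end{thebibliography}

\end{document}
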